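# A quasi-optimal error bound for the rank-adaptive robust integrator for dynamical low-rank approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The robust error bound for the rank-adaptive integrator of Ceruti, Kusch and Lubich contains the term $n\vartheta$, the number of steps times the truncation tolerance. It is shown that this term can be replaced by the best approximation error of the exact solution at the rank selected by the integrator, which is a lower bound for the error. It can also be replaced by the root sum of squares of the truncation errors, or by the sharp quantity $\sqrt{\min(n,r_0)}\,\vartheta$, where $r_0$ is the initial rank. The integrator is unchanged, the assumption on the normal component is weakened, and the constants are independent of ranks, singular values and spectral gaps. Under a condition on the exact solution alone, the error bound decreases with the tolerance, without any coupling to the stepsize. Quasi-optimality extends to integrators of higher order and, under the latter condition, to Tucker tensors.

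**Keywords:** dynamical low-rank approximation, rank adaptivity, quasi-optimality, matrix and tensor differential equations

## 1 Introduction

In [7], Ceruti, Kusch & Lubich introduced a rank-adaptive low-rank integrator, now known as the augmented basis-update & Galerkin (BUG) integrator. Their Theorem 2 bounds the error after $n$ steps of size $h$ by

$$\|Y_n-A(t_n)\|\le c_0\delta+c_1\varepsilon+c_2h+c_3n\vartheta. \tag{1}$$

Here $\delta$ is the initial error, $\varepsilon$ bounds the normal component of the vector field near the solution, and $\vartheta$ is the truncation tolerance. For a fixed tolerance, this bound diverges as $h\to0$. As those authors point out, it also leaves unexplained why a smaller tolerance gives a smaller error. We show that $n\vartheta$ can be replaced by the distance of $A(t_n)$ from the matrices of the same rank as $Y_n$. Up to $O(\delta+\varepsilon+h)$, the integrator is thus within a constant factor of the truncated singular value decomposition (SVD) of the exact solution.

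The term $n\vartheta$ persists in the bounds for the second-order method of Ceruti, Einkemmer, Kusch & Lubich [6] and the high-order methods of Hauck, Kusch & Schotthöfer [11]. It is known to be unnecessary if the truncation never lowers the rank, by an argument of Kieri & Vandereycken [13, Lemma 3]; see also [6, 11, 15]. The quasi-optimality results of Koch & Lubich [14] and Feppon & Lermusiaux [10] concern fixed rank and continuous time, and need a lower bound on a singular value or a gap. Near-optimal ranks are obtained in [4, 9] for different algorithms. Truncation errors are known to add in squares in the sequential truncation of a fixed tensor [16], and a factor $\sqrt n$ appears for the incremental SVD in [17]. In our setting the singular vectors move between truncations, so the discarded parts need not be orthogonal.

In Section 2 we recall the integrator and state the error bounds. In place of $n\vartheta$ they contain the smallest of three quantities:

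- the best approximation error of $A(t_n)$ at the current rank;
- the root sum of squares of the truncation errors, which is known after the computation;
- the norm of the part of $Y_0$ with singular values below a multiple of $\vartheta$, which is known before it.

In Section 3 we give the proofs. A small normal component forces the small singular values and their singular vectors to move, up to a small remainder, as in a Sylvester equation with bounded coefficients. Along such a flow the truncation errors add in squares, up to a constant factor.

In Section 4 we treat Tucker tensors. In Section 5 we show by explicit examples that the dependence on $\vartheta$, $\varepsilon$ and $h$ is sharp.

All matrices are real. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_2$ for the spectral norm and $\preceq$ for the semidefinite order. We put $|Z|=(Z^\top Z)^{1/2}$ and, with the singular values $\sigma_1(Z)\ge\sigma_2(Z)\ge\dots$,

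$$\beta_r(Z)=\Big(\sum_{j>r}\sigma_j(Z)^2\Big)^{1/2},\qquad s_b(Z)=\Big(\sum_{j:\ \sigma_j(Z)\le b}\sigma_j(Z)^2\Big)^{1/2}.$$

Thus $\beta_r(Z)$ is the distance of $Z$ from the matrices of rank at most $r$.

## 2 Quasi-optimality of the rank-adaptive matrix integrator

We consider the differential equation

$$\dot A(t)=F(t,A(t)),\qquad A(0)=A_0\in\mathbb R^{m_1\times m_2},\qquad 0\le t\le T, \tag{2}$$

and let $m=\min(m_1,m_2)$ and $t_k=kh$. The starting value $Y_0$ has rank $r_0\ge1$.

### 2.1 The algorithm

Let $Y_k=USV^\top$ have rank $r_k$, where $U$ and $V$ have $r_k$ orthonormal columns. A step of the integrator of [7] reads as follows.

1. **K-step and L-step.** Solve on $[t_k,t_{k+1}]$
$$\dot{\mathsf K}=F(t,\mathsf KV^\top)V,\quad \mathsf K(t_k)=US,\qquad \dot{\mathsf L}=F(t,U\mathsf L^\top)^\top U,\quad \mathsf L(t_k)=VS^\top.$$
Let $\widehat U$ and $\widehat V$ be orthonormal bases of the ranges of $(\mathsf K(t_{k+1}),U)$ and $(\mathsf L(t_{k+1}),V)$.

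2. **S-step.** Solve
$$\dot{\widehat S}=\widehat U^\top F(t,\widehat U\widehat S\widehat V^\top)\widehat V,\qquad \widehat S(t_k)=\widehat U^\top Y_k\widehat V,$$
and put $\widehat Y_{k+1}=\widehat U\widehat S(t_{k+1})\widehat V^\top$.

3. **Truncation.** Let $r_{k+1}$ be the least $r\ge0$ with $\beta_r(\widehat Y_{k+1})\le\vartheta$, and let $Y_{k+1}$ be the SVD of $\widehat Y_{k+1}$ truncated to this rank.

As in (1), the substeps are taken to be solved exactly. We denote the discarded parts, their root sum of squares and the errors by

$$\Theta_k=\widehat Y_k-Y_k,\qquad \tau_n=\Big(\sum_{k=1}^n\|\Theta_k\|^2\Big)^{1/2},\qquad e_k=\|Y_k-A(t_k)\|.$$

### 2.2 Robust error bounds

**Theorem 1 (Quasi-optimal robust error bound).** *Let $n\ge1$ and $t_n\le T$, and assume the following.*

1. *$F$ is continuous, has the Lipschitz constant $L$ in its second argument, and is bounded by $B$.*

2. *For $k<n$ we have $2r_k\le m$. With the orthogonal projection $\mathrm P_{r_k}(Y)$ onto the tangent space at $Y$ of the manifold of rank-$r_k$ matrices,*
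$$\|(I-\mathrm P_{r_k}(Y))F(t,Y)\|\le\varepsilon+\Lambda\|Y-A(t)\| \tag{3}$$
*for $t\in[t_k,t_{k+1}]$ and all $Y$ of rank $r_k$ with $\|Y-A(t)\|\le\rho$.*

3. *$\|Y_0-A_0\|\le\delta$.*

*Put $\mu=\delta+\varepsilon+h$. There are positive constants $C_0,C,h_0$ and $c\ge1$, depending only on $L,B,\Lambda,T$, such that for $h\le h_0$ and*

$$\rho\ge C_0\big(\mu+\sqrt{\min(n,r_0)}\,\vartheta\big) \tag{4}$$

*the error satisfies*

$$\|Y_n-A(t_n)\|\le C\Big(\mu+\min\big\{\beta_{r_n}(A(t_n)),\ \tau_n,\ s_{c\vartheta}(Y_0)\big\}\Big). \tag{5}$$

Since $\tau_n\le\sqrt n\,\vartheta$ and $s_{c\vartheta}(Y_0)\le c\sqrt{r_0}\,\vartheta$, it follows with a larger constant that

$$\|Y_n-A(t_n)\|\le C\big(\delta+\varepsilon+h+\sqrt{\min(n,r_0)}\,\vartheta\big). \tag{6}$$

On the other hand, $\|Y_n-A(t_n)\|\ge\beta_{r_n}(A(t_n))$. So (5) determines the error up to a constant factor and $O(\mu)$.

The setting of [7, Theorem 2] is the case $\Lambda=0$. We have made explicit two requirements that are implicit there. The augmented bases in [7] have $2r_k$ orthonormal columns, so $2r_k\le m$. The neighbourhood must also be large enough to contain the numerical solution, and (4) asks that its radius be a multiple of the error bound. The constants do not depend on $\rho$. We have not tried to make them small.

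In Theorem 1, $\varepsilon$ depends on the ranks and hence on $\vartheta$: a large tolerance can hold the rank at a value where $\varepsilon$ is large. The next result replaces condition 2 by a condition that involves neither ranks nor neighbourhoods.

**Theorem 2 (Dependence on the tolerance).** *Assume conditions 1 and 3, and that for every $t$ the exact solution satisfies*

$$\dot A(t)=M(t)A(t)+A(t)N(t)+R(t),\qquad \|M(t)\|_2,\ \|N(t)\|_2\le\Lambda,\quad \|R(t)\|\le\varepsilon, \tag{7}$$

*with some matrices $M(t),N(t),R(t)$. Then (5) holds for all $h\le h_0$, $\vartheta\ge0$ and $t_n\le T$. In particular, if $Y_0$ is the truncation of $A_0$ to the tolerance $\vartheta$, then*

$$\|Y_n-A(t_n)\|\le C\big(\varepsilon+h+s_{c\vartheta}(A_0)\big). \tag{8}$$

The last statement follows from (5), because here $\|Y_0-A_0\|\le s_\vartheta(A_0)$ and $s_{c\vartheta}(Y_0)\le s_{c\vartheta}(A_0)$.

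The matrices $M,N,R$ need not be known, and $F$ need not have the form (7) away from the solution. For example, (7) holds with $\varepsilon=0$ if $A(t)$ has a differentiable SVD with bounded $\|\dot U\|_2$, $\|\dot V\|_2$ and $|\dot\sigma_j|/\sigma_j$, however small the singular values are. If in addition $\sigma_{j+1}(A_0)\le q\,\sigma_j(A_0)$ with $q<1$, then (8) gives the error $O(h+\vartheta)$.

### 2.3 Integrators of higher order

**Theorem 3.** *Replace steps 1 and 2 of the algorithm by any method whose result $\widehat Y_{k+1}$ differs by at most $h\nu$ from the value at $t_{k+1}$ of the exact solution through $(t_k,Y_k)$. Then Theorems 1 and 2 hold with $\mu=\delta+\varepsilon+\nu$, and with $\nu$ in place of $h$ in (8).*

Local error bounds of this form, with $\nu$ of the order of $h^p$ plus the normal components, are given in [6, 11].

## 3 Accumulation of the truncation errors

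We use two standard facts [5]. The matrix square root is monotone with respect to $\preceq$, and Mirsky's inequality states that $\sum_j(\sigma_j(Z)-\sigma_j(Z'))^2\le\|Z-Z'\|^2$. The letter $C$ denotes constants that depend only on $L,B,\Lambda,T$.

### 3.1 Consequences of a small normal component

A *test pair* consists of $P\in\mathbb R^{m_1\times s}$ and $Q\in\mathbb R^{m_2\times s}$, for any $s$, with $\|P\|_2,\|Q\|_2\le1$. We put

$$w_Z(P,Q)=\big(\|P^\top Z\|^2+\|ZQ\|^2\big)^{1/2},$$

so that $|w_Z-w_{Z'}|\le\sqrt2\,\|Z-Z'\|$. Let $\kappa=100(1+L+\Lambda)$.

**Lemma 1.** *Assume conditions 1 and 2. Let $t\in[t_k,t_{k+1}]$, let $(P,Q)$ be a test pair, and put $w=w_{A(t)}(P,Q)$ and $\beta=\beta_{r_k}(A(t))$. Then*

$$\|P^\top\dot A(t)Q\|\le\kappa(\varepsilon+w+\beta)\qquad\text{whenever }\ w+\beta\le\rho/5. \tag{9}$$

*Proof.* Let $r=r_k$, and suppose first that $s\le m-r$. Take $Y=USV^\top$ of rank $r$ with $\eta=\|Y-A(t)\|$ arbitrarily close to $\beta$. Choose $J,J'$ with $s$ orthonormal columns such that $J^\top U=0$ and $J'^\top V=0$. With $P_*=UU^\top P$ and $Q_*=VV^\top Q$, define

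$$P_1=J+P_*,\qquad P_0=P-P_1,\qquad Q_1=J'+Q_*,\qquad Q_0=Q-Q_1,$$

$$Y_{ij}=(I-iJP_*^\top)\,Y\,(I-jQ_*J'^\top),\qquad i,j\in\{0,1\}.$$

The matrices $P_i,Q_j$ have spectral norm at most 2. Since $JP_*^\top$ and $Q_*J'^\top$ are nilpotent, $Y_{ij}$ has rank $r$. From $P_0^\top Y=0$ and $P_1^\top(I-JP_*^\top)=J^\top$ we get $P_i^\top Y_{ij}=0$, and likewise $Y_{ij}Q_j=0$. Hence $P_i^\top XQ_j=0$ for every tangent vector $X$ at $Y_{ij}$.

The difference $Y_{ij}-Y$ is a signed sum of some of the mutually orthogonal matrices $JP^\top Y$, $YQJ'^\top$ and $JP^\top YQJ'^\top$. Its norm is at most $\sqrt2\,w_Y(P,Q)$, and so $\|Y_{ij}-A(t)\|\le4(w+\eta)\le\rho$. By (3) and the Lipschitz condition,

$$\|P_i^\top\dot A(t)Q_j\|\le4\big(\varepsilon+4(L+\Lambda)(w+\eta)\big).$$

Summing over $i,j$ and letting $\eta\to\beta$ gives (9) with $\kappa/\sqrt2$ in place of $\kappa$.

For general $s$, multiply $P$ and $Q$ from the right by orthogonal matrices so that $P^\top\dot AQ$ becomes diagonal. This leaves $w$ unchanged. There are at most $m\le2(m-r)$ nonzero diagonal entries. We split the corresponding columns into two groups of at most $m-r$ and apply the first case to each. ∎

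Under (7) we have $\|P^\top\dot AQ\|\le\varepsilon+\sqrt2\Lambda w$, so (9) holds for every $\rho$ and all ranks. *From here on, condition 2 is used only through* (9). Theorem 2 therefore follows from the proof of Theorem 1 on taking $\rho$ large enough for (4).

**Lemma 2.** *Let $t,t'$ lie in an interval consisting of steps $[t_k,t_{k+1}]$ with $r_k\ge r$. Then*

$$\beta_r(A(t))\le e^{3\kappa T}\big(\beta_r(A(t'))+\varepsilon\big),$$

*provided that the right-hand side is less than $\rho/15$.*

*Proof.* The function $\beta(t)=\beta_r(A(t))$ is Lipschitz continuous. Consider an interior point $t$ where it is differentiable. If $\beta(t)=0$, then $\dot\beta(t)=0$.

Otherwise, let $A(t)=\sum_j\sigma_ju_jv_j^\top$ be an SVD and $\Pi=I-\sum_{j\le r}u_ju_j^\top$. The function $\|\Pi A(\cdot)\|^2-\beta^2$ is nonnegative and vanishes at $t$. Hence

$$\beta\dot\beta=\langle\Pi A,\dot A\rangle=\sum_{j>r}\sigma_j\,u_j^\top\dot Av_j.$$

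The test pair with columns $u_j,v_j$ for $j>r$ has $w=\sqrt2\beta$. So (9) and the Cauchy–Schwarz inequality give $|\dot\beta|\le3\kappa(\beta+\varepsilon)$ as long as $\beta\le\rho/15$. Gronwall's inequality, forward or backward in time, yields the result. ∎

### 3.2 The step before truncation

The following estimate is a variant of the local error analysis of [7, 8]. It is the only place where steps 1 and 2 of the algorithm enter.

**Lemma 3.** *If $e_k+Bh\le\rho/15$, then*

$$\widehat Y_{k+1}-Y_k=A(t_{k+1})-A(t_k)+D_k,\qquad\|D_k\|\le Ch(\mu+e_k). \tag{10}$$

*Proof.* Let $\Delta=A(t_{k+1})-A(t_k)$. The matrices $\mathsf KV^\top$, $U\mathsf L^\top$ and $\widehat U\widehat S\widehat V^\top$ all start at $Y_k$ and stay within $e_k+2Bh$ of $A(t)$. Up to errors of norm at most $hL(e_k+2Bh)$, the increments of $\mathsf K$ and $\mathsf L$ are therefore $\Delta V$ and $\Delta^\top U$, and $\widehat Y_{k+1}-Y_k$ is $\widehat U\widehat U^\top\Delta\widehat V\widehat V^\top$.

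The range of $\widehat U$ contains the columns of $U$ and of the increment of $\mathsf K$. Thus

$$\|(I-\widehat U\widehat U^\top)\Delta\|\le hL(e_k+2Bh)+\|(I-UU^\top)\Delta(I-VV^\top)\|.$$

We apply (9) to $I-UU^\top$ and $I-VV^\top$, padded with zero columns. This bounds the last term by $h\kappa(\varepsilon+3(e_k+Bh))$. The same estimate holds for $\Delta(I-\widehat V\widehat V^\top)$, and (10) follows. ∎

In the situation of Theorem 3, (10) holds with $\|D_k\|\le h\nu+(e^{Lh}-1)e_k$ by the Lipschitz condition. The remaining argument thus proves Theorem 3 as well.

### 3.3 Reduction to a Sylvester equation

The next lemma turns bounds on test pairs into a decomposition of the form (7). It resembles Arveson's distance formula [3], but has a remainder in the Frobenius norm.

**Lemma 4.** *Let $\alpha\ge0$ and $\lambda>0$. Suppose that $\|P^\top XQ\|^2\le\alpha^2+\lambda^2w_Z(P,Q)^2$ for all test pairs with orthonormal columns. Then $X=MZ+ZN+R$ with $\|M\|_2,\|N\|_2\le\lambda$ and $\|R\|\le\alpha$.*

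*Proof.* Choose $M,N$ of spectral norm at most $\lambda$ that minimize the norm of $R=X-MZ-ZN$. We may assume $R\ne0$. Let $R=P\Sigma Q^\top$ be an SVD with invertible $\Sigma$.

By first-order optimality, $M$ maximizes $\langle M,RZ^\top\rangle$ over the ball $\|M\|_2\le\lambda$. If $RZ^\top=\sum_j\gamma_jx_jy_j^\top$ is an SVD with $\gamma_j>0$, this forces $My_j=\lambda x_j$. The $y_j$ span the range of $ZQ$, and the $x_j$ lie in the range of $P$. So $X_1=P^\top MZQ$ satisfies

$$\|X_1\|=\lambda\|ZQ\|,\qquad S_1:=X_1\Sigma=P^\top MZR^\top P=\lambda\sum_j\gamma_jP^\top x_jx_j^\top P\succeq0.$$

By transposition, $X_2=P^\top ZNQ$ satisfies $\|X_2\|=\lambda\|P^\top Z\|$ and $S_2:=\Sigma X_2\succeq0$. Consequently

$$\langle\Sigma,X_i\rangle=\operatorname{tr}S_i\ge0,\qquad\langle X_1,X_2\rangle=\operatorname{tr}(\Sigma^{-1}S_1\Sigma^{-1}S_2)\ge0.$$

It follows that

$$\|P^\top XQ\|^2=\|\Sigma+X_1+X_2\|^2\ge\|R\|^2+\lambda^2w_Z(P,Q)^2,$$

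and hence $\|R\|\le\alpha$. ∎

Since (9) holds only for small $w$, we cap the large singular values. Fix $a>0$ and let $f(\sigma)=a\sigma/\sqrt{a^2+\sigma^2}$. We denote by $\widetilde Z$ the matrix obtained from $Z$ by replacing each singular value $\sigma$ by $f(\sigma)$. Equivalently,

$$\widetilde Z=\Phi Z=Z\Psi,\qquad\Phi=a(a^2I+ZZ^\top)^{-1/2},\quad\Psi=a(a^2I+Z^\top Z)^{-1/2}.$$

We have $f(\sigma)\le\sigma$, and $\sigma\le\sqrt2f(\sigma)$ for $0\le\sigma\le a$. Moreover,

$$\|\widetilde Z-\widetilde{Z'}\|\le\|Z-Z'\|,\qquad\big\||Z|-|Z'|\big\|\le\sqrt2\,\|Z-Z'\|, \tag{11}$$

where the second inequality is due to Araki & Yamagami [2]. To see both, note that symmetric matrices $X,X'$ with eigenpairs $(\xi_i,x_i)$ and $(\xi_j',x_j')$ satisfy

$$\|g(X)-g(X')\|^2=\sum_{i,j}\big(g(\xi_i)-g(\xi'_j)\big)^2(x_i^\top x'_j)^2.$$

Apply this to $\left(\begin{smallmatrix}0&Z\\Z^\top&0\end{smallmatrix}\right)$ and its analogue for $Z'$, with the 1-Lipschitz functions $g=f$ and $g=|\cdot|$.

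**Lemma 5.** *Let $0\le\alpha\le a$ and $\lambda=2\kappa$. Let $Z(t)$ be continuously differentiable on $[t_k,t_{k+1}]$, with $\|P^\top\dot ZQ\|\le\kappa(\alpha+w_Z(P,Q))$ for all test pairs with $w_Z(P,Q)\le2a$. Then*

$$\big\|\widetilde Z(t_{k+1})-G\,\widetilde Z(t_k)\,H\big\|\le\lambda e^{2\lambda h}h\alpha$$

*for some invertible matrices $G,H$ with*

$$\|G^{\pm1}\|_2\le e^{\lambda h},\qquad\|H^{\pm1}-I\|_2\le e^{\lambda h}-1. \tag{12}$$

*Proof.* Fix $t$, let $P,Q$ have orthonormal columns, and put $w=w_{\widetilde Z}(P,Q)$. As before, we may assume that $P^\top\Phi\dot Z\Psi Q$ is diagonal. Each pair of columns contributes at most $2a^2$ to $w^2$. We collect the pairs in groups $(P_g,Q_g)$, closing a group as soon as its contribution $w_g^2$ reaches $2a^2$. This gives at most $1+w^2/(2a^2)$ groups, each with $w_g\le2a$.

Since $(\Phi P_g,\Psi Q_g)$ is a test pair with $w_Z=w_g$, we obtain

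$$\|P^\top\Phi\dot Z\Psi Q\|^2\le\sum_g2\kappa^2(\alpha^2+w_g^2)\le2\kappa^2\alpha^2+3\kappa^2w^2.$$

By Lemma 4, $\Phi\dot Z\Psi=M\widetilde Z+\widetilde ZN+R$ with $\|M\|_2,\|N\|_2\le\lambda$ and $\|R\|\le\lambda\alpha$. We take the minimizer $(M,N)$ of least Frobenius norm. It is measurable in $t$, being the pointwise limit of the Tikhonov-regularized minimizers, which are continuous in $t$.

Differentiating $\Phi^{-2}=I+a^{-2}ZZ^\top$ gives

$$\Phi\dot\Phi+\dot\Phi\Phi=-a^{-2}\Phi^2(\dot ZZ^\top+Z\dot Z^\top)\Phi^2.$$

This says that $\Omega=\dot\Phi\Phi^{-1}+a^{-2}\Phi\dot ZZ^\top\Phi$ is skew-symmetric. Using $a^{-2}Z^\top\Phi^2Z=I-\Psi^2$ and $\widetilde Z\Psi=\Phi\widetilde Z$, we find

$$\frac{d}{dt}\widetilde Z=\Omega\widetilde Z+\Phi\dot Z\Psi^2=(\Omega+M\Phi)\widetilde Z+\widetilde Z\,N\Psi+R\Psi.$$

Let $G$ and $H$ solve $\dot G=(\Omega+M\Phi)G$ and $\dot H=HN\Psi$ over the step, starting from the identity. They satisfy (12) because $\Omega$ is skew-symmetric and $\|\Phi\|_2,\|\Psi\|_2\le1$. The variation-of-constants formula gives the stated bound. ∎

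### 3.4 Repeated truncation along a Sylvester flow

In this subsection we consider any sequence with

$$Z_{k+1}+E_{k+1}=G_kZ_kH_k+R_k,\qquad0\le k<n,\quad nh\le T, \tag{13}$$

where $G_k,H_k$ satisfy (12) and $Z_{k+1}$ is a truncated SVD of the right-hand side. Put

$$\tau=\Big(\sum_{k=1}^n\|E_k\|^2\Big)^{1/2},\qquad\zeta=\sum_{k<n}\|R_k\|.$$

**Lemma 6.** $\big\|\sum_{k=1}^n|E_k|\big\|\le2e^{4\lambda T}(\tau+\sqrt2\,\zeta)$.

*Proof.* Let $W_k=e^{\lambda h}H_k$. Then $\|W_k^{-1}\|_2\le1$ and $\|W_k-I\|_2\le e^{2\lambda h}-1$. Since $G_k^\top G_k\preceq e^{2\lambda h}I$ and $I\preceq W_kW_k^\top$,

$$|G_kZ_kH_k|^2\preceq W_k^\top|Z_k|^2W_k\preceq\big(W_k^\top|Z_k|W_k\big)^2.$$

We take square roots and use (11) and $|Z_{k+1}+E_{k+1}|=|Z_{k+1}|+|E_{k+1}|$. This yields

$$|Z_{k+1}|+|E_{k+1}|\preceq W_k^\top|Z_k|W_k+R_k'$$

with symmetric $R_k'$ of norm at most $\sqrt2\|R_k\|$.

Define symmetric matrices backward in time by

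$$X_n=0,\qquad W_k^\top X_kW_k=X_{k+1}+|E_{k+1}|-R_k'.$$

By backward induction, $X_k\preceq|Z_k|$ for all $k$. Hence $\langle X_k,|E_k|\rangle\le\langle|Z_k|,|E_k|\rangle=0$ for $k\ge1$, and so

$$\|X_k\|\le\big(\|X_{k+1}\|^2+\|E_{k+1}\|^2\big)^{1/2}+\|R'_k\|.$$

Induction and the triangle inequality in $\mathbb R^2$ give $\|X_k\|\le\tau+\sqrt2\zeta$. Summing the defining relations, we obtain

$$\sum_{k=1}^n|E_k|=X_0+\sum_{k<n}\big(W_k^\top X_kW_k-X_k\big)+\sum_{k<n}R_k'.$$

The result follows from $\|W_k^\top X_kW_k-X_k\|\le(e^{4\lambda h}-1)\|X_k\|$ and $n(e^{4\lambda h}-1)\le e^{4\lambda T}-1$. ∎

**Lemma 7.** *Suppose that $\operatorname{rank}Z_k\ge r$ and $\|E_k\|\le\vartheta$ for $1\le k\le n$. Then, with $b=2e^{2\lambda T}\vartheta$,*

$$\tau\le e^{2\lambda T}\big(\min\{\beta_r(Z_0),s_b(Z_0)\}+\zeta\big).$$

*Proof.* We take either $\psi_k=\beta_r$ for all $k$, or

$$\psi_k(Z)=\Big(\sum_jg_k(\sigma_j(Z))^2\Big)^{1/2},\qquad g_k(\sigma)=\min\big\{\sigma,\ (be^{-2\lambda t_k}-\sigma)_+\big\}.$$

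In both cases $\psi_k$ has three properties.

- It is 1-Lipschitz, by Mirsky's inequality.
- It satisfies $\psi_{k+1}(G_kZH_k)\le e^{2\lambda h}\psi_k(Z)$, because each singular value changes by a factor between $e^{-2\lambda h}$ and $e^{2\lambda h}$.
- It satisfies $\psi_k(Z_k+E_k)^2=\psi_k(Z_k)^2+\|E_k\|^2$. In the second case this holds because $g_k(\sigma)=\sigma$ for $\sigma\le\vartheta$.

Therefore $x_k=\big(\psi_k(Z_k)^2+\sum_{l=1}^k\|E_l\|^2\big)^{1/2}$ obeys $x_{k+1}\le e^{2\lambda h}x_k+\|R_k\|$. So $\tau\le x_n\le e^{2\lambda T}(\psi_0(Z_0)+\zeta)$. In the second case, $\psi_0(Z_0)\le s_b(Z_0)$. ∎

### 3.5 Proof of Theorems 1–3

Let $a=\rho/20$, $\lambda=2\kappa$ and $c=2\sqrt2\,e^{2\lambda T}$. We assume provisionally that

$$\mu+\vartheta+e_k\le\gamma\rho\qquad\text{for }k<n, \tag{14}$$

where $\gamma>0$ is sufficiently small in terms of $L,B,\Lambda,T$. The constants $C$ below do not depend on $\gamma$. Assumption (14) is removed in part (d).

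(a) *The recursion for the capped matrices.* On $[t_k,t_{k+1}]$ let $Z(t)=Y_k+A(t)-A(t_k)$. Then $\dot Z=\dot A$ and $w_{A(t)}\le w_{Z(t)}+\sqrt2e_k$. By Lemma 2, $\beta_{r_k}(A(t))\le C(e_k+\varepsilon)$. Hence (9) and (14) show that Lemma 5 applies with $\alpha=C(e_k+\varepsilon)\le a$.

By (10), $\widehat Y_{k+1}=Z(t_{k+1})+D_k$. With (11) we obtain

$$\widetilde Y_{k+1}+\widetilde\Theta_{k+1}=G_k\widetilde Y_kH_k+R_k,\qquad\|R_k\|\le Ch(\mu+e_k). \tag{15}$$

As $f$ is increasing, this is a sequence of the form (13). Since (9) is invariant under transposition, the transposed matrices satisfy such a recursion too, with other $G_k,H_k,R_k$.

(b) *The bound with $\tau_n$.* Let $j\le n$. Write $\sum_{k\le j}\Theta_k=\sum_p\sigma_pu_pv_p^\top$ by listing the singular triplets of all these $\Theta_k$. We have $\sigma_p\le\vartheta\le a$, so the Cauchy–Schwarz inequality gives

$$\Big\|\sum_{k\le j}\Theta_k\Big\|^2\le2\sum_{p,q}f(\sigma_p)f(\sigma_q)\,|u_p^\top u_q|\,|v_p^\top v_q|\le2\,\Big\|\sum_{k\le j}|\widetilde\Theta_k^\top|\Big\|\ \Big\|\sum_{k\le j}|\widetilde\Theta_k|\Big\|.$$

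Lemma 6 bounds both factors. Since

$$Y_j-A(t_j)=Y_0-A_0+\sum_{k<j}D_k-\sum_{k\le j}\Theta_k,$$

we arrive at

$$e_j\le C\Big(\mu+\tau_j+h\sum_{k<j}e_k\Big),\qquad j\le n. \tag{16}$$

The discrete Gronwall inequality yields $e_j\le C(\mu+\tau_j)$.

(c) *The bound in terms of the initial value.* Let $r=\min_{k\le n}r_k$. With $b$ from Lemma 7 we have $\sqrt2b=c\vartheta\le a$. So $f(\sigma)\le b$ implies $\sigma\le c\vartheta$, and thus $s_b(\widetilde Y_0)\le s_{c\vartheta}(Y_0)$. Also $\beta_r(\widetilde Y_0)\le\beta_r(Y_0)$ and $\|\Theta_k\|\le\sqrt2\|\widetilde\Theta_k\|$.

We bound $\tau_j$ in (16) by applying Lemma 7 to (15). Gronwall's inequality then gives

$$e_j\le C\big(\mu+\min\{\beta_r(Y_0),s_{c\vartheta}(Y_0)\}\big),\qquad j\le n. \tag{17}$$

(d) *Removal of* (14). For large $C_0$, condition (4) implies the inequality in (14) for $k=0$. If it holds for all $k<j$, where $j\le n$, then (b) and (c) for the first $j$ steps give $e_j\le C(\mu+\sqrt{\min(n,r_0)}\,\vartheta)$. By (4), it then holds for $k=j$. So it holds for all $k\le n$.

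(e) *Quasi-optimality.* Suppose first that the rank never increases, so that $r=r_n$. Since $\beta_r(A(t_n))+\varepsilon\le e_n+\mu\le\gamma\rho$, Lemma 2 gives

$$\beta_r(Y_0)\le\delta+\beta_r(A_0)\le C\big(\mu+\beta_{r_n}(A(t_n))\big).$$

Inserting this in (17) proves the remaining bound in (5).

Otherwise $r_{k+1}>r_k$ for some $k<n$, which means that $\beta_{r_k}(\widehat Y_{k+1})>\vartheta$. Because $f(\sigma)/\sigma$ decreases, every matrix $Z$ satisfies $\beta_{r_k}(\widetilde Z)\ge f(\beta_{r_k}(Z))$. As $G_k\widetilde Y_kH_k$ has rank $r_k$, (15) and (b) give

$$\vartheta/\sqrt2\le f(\vartheta)\le\|R_k\|\le Ch(\mu+\sqrt n\,\vartheta)\le Ch\mu+C\sqrt{hT}\,\vartheta.$$

For $h\le h_0$ it follows that $\vartheta\le Ch\mu$. Then $\tau_n\le n\vartheta\le C\mu$, and (b) shows that $e_n\le C\mu$. So (5) holds in this case as well. ∎

## 4 Quasi-optimality of the rank-adaptive Tucker tensor integrator

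Let now $A(t)$ in (2) be a tensor of order $d$, with matricizations $\mathrm{Mat}_iA(t)$. The integrator of [7, Section 4.1] writes $\mathrm{Mat}_iY_k=U_iS_iV_i^\top$ and performs the K-step for each matricization, which gives augmented bases $\widehat U_i$. A Galerkin step in the tensor product of these bases yields $\widehat Y_{k+1}$. Then, for $i=1,\dots,d$ in turn, the SVD of the $i$th matricization is truncated to the tolerance $\vartheta/d$, which selects the rank $r_i^{k+1}$.

We let $\tau_n\le\sqrt n\,\vartheta$ be the root sum of squares of the norms of all $nd$ discarded parts.

**Theorem 4 (Quasi-optimality for Tucker tensors).** *Assume conditions 1 and 3, and that each $\mathrm{Mat}_iA(t)$ satisfies (7). Then, for $h\le h_0$ and $t_n\le T$,*

$$\|Y_n-A(t_n)\|\le C\Big(\delta+\varepsilon+h+\min\Big\{\sum_{i=1}^d\beta_{r_i^n}(\mathrm{Mat}_iA(t_n)),\ \tau_n\Big\}\Big),$$

*where $C$ and $h_0$ depend only on $L,B,\Lambda,T,d$.*

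Each term of the sum is a lower bound for the distance of $A(t_n)$ from the tensors of the selected multilinear rank. Lemma 6 does not apply here, because the truncations in the other modes are not SVD truncations in mode $i$. We use a different argument.

*Proof.* Write $A_k=A(t_k)$ and $\chi_j=\mu+\tau_j+h\sum_{k<j}e_k$. The proof of Lemma 3 bounds $(I-\widehat U_i\widehat U_i^\top)\mathrm{Mat}_i\Delta$ for each $i$, and so (10) holds again. Parts (a) and (b) establish (16), that is, $e_j\le C\chi_j$.

(a) *A single mode.* Fix $i$ and identify tensors with their $i$th matricizations. The coefficients in (7) can be chosen measurable, as in Lemma 5. Variation of constants and (10) give

$$A_{k+1}=G_kA_kH_k+O(h\varepsilon),\qquad\widehat Y_{k+1}=G_kY_kH_k+O\big(h(\mu+e_k)\big), \tag{18}$$

where $\|G_k^{\pm1}-I\|_2$ and $\|H_k^{\pm1}-I\|_2$ are at most $e^{\Lambda h}-1$.

Each of the $d$ truncations of $\widehat Y_k$ multiplies from the right by an orthogonal projection. Let $\Xi_k$ be the product of these projections. Let $\Pi_k$ project onto the left singular vectors retained in mode $i$. Then

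$$Y_k=\widehat Y_k\Xi_k=\Pi_k\widehat Y_k\Xi_k.$$

For an orthogonal projection $\Xi$, the two terms of $Z-X\Xi=Z(I-\Xi)+(Z\Xi-X)\Xi$ are orthogonal. Using this $d$ times, we find for every $X$ that

$$\|\widehat Y_k-X\Xi_k^\top\|^2\le\|Y_k-X\|^2+\tau_k^2-\tau_{k-1}^2. \tag{19}$$

For fixed $j$ define

$$\mathcal G=G_{j-1}\cdots G_0,\qquad\Gamma=\Pi_jG_{j-1}\cdots\Pi_1G_0,$$

$$\Gamma'=H_0\Xi_1\cdots H_{j-1}\Xi_j,\qquad\Gamma''=\Xi_j^\top H_{j-1}^{-1}\cdots\Xi_1^\top H_0^{-1}.$$

These products and $\mathcal G^{-1}$ have spectral norm at most $e^{\Lambda T}$. We have

$$Y_j=\mathcal GY_0\Gamma'+O(\chi_j),\qquad Y_j=\Gamma Y_0\Gamma'+O(\chi_j),\qquad Y_0=\mathcal G^{-1}Y_j\Gamma''+O(\chi_j).$$

The first two relations follow by iterating (18). For the third, put $X_j=Y_j$ and $X_k=G_k^{-1}X_{k+1}\Xi_{k+1}^\top H_k^{-1}$. By (18) and (19),

$$\|Y_k-X_k\|\le e^{2\Lambda h}\Big(\big(\|Y_{k+1}-X_{k+1}\|^2+\tau_{k+1}^2-\tau_k^2\big)^{1/2}+Ch(\mu+e_k)\Big),$$

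and backward induction gives $\|Y_0-X_0\|\le C\chi_j$.

The first and third relations give $Y_0=Y_0\Gamma'\Gamma''+O(\chi_j)$. The first two give $(\Gamma-\mathcal G)Y_0\Gamma'=O(\chi_j)$. Hence $(\Gamma-\mathcal G)Y_0=O(\chi_j)$. Since $A_j=\mathcal GY_0H_0\cdots H_{j-1}+O(\mu)$, the bounded matrix $W_{i,j}=\Gamma\mathcal G^{-1}$ satisfies

$$(W_{i,j}-I)\,\mathrm{Mat}_iA_j=O(\chi_j). \tag{20}$$

(b) *All modes together.* Let $Z_k=A_k\times_1W_{1,k}\cdots\times_dW_{d,k}$, so that $Z_0=A_0$. By telescoping and (20),

$$Z_k-A_k=\sum_{i=1}^d\big(A_k\times_i(W_{i,k}-I)\big)\times_1W_{1,k}\cdots\times_{i-1}W_{i-1,k}=O(\chi_k). \tag{21}$$

With $G_k,H_k,\Pi_{k+1}$ of mode $i$, put $\widehat W_i=G_kW_{i,k}G_k^{-1}$. Then $W_{i,k+1}=\Pi_{k+1}\widehat W_i$ and $\|\widehat W_i-W_{i,k}\|_2\le Ch$. By (18) and (20),

$$\begin{aligned}(\widehat W_i-I)\mathrm{Mat}_iA_{k+1}&=G_k(W_{i,k}-I)(\mathrm{Mat}_iA_k)H_k+O(h\varepsilon)\\&=(W_{i,k}-I)\mathrm{Mat}_iA_k+O(h\chi_k).\end{aligned}$$

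We expand $\widehat Z=A_{k+1}\times_1\widehat W_1\cdots\times_d\widehat W_d$ as in (21) and compare terms. This gives $\widehat Z-A_{k+1}=Z_k-A_k+O(h\chi_k)$. With (10),

$$\widehat Y_{k+1}-\widehat Z=Y_k-Z_k+O\big(h(\chi_k+e_k)\big).$$

The tensor product of the $d$ projections $\Pi_{k+1}$ maps the left-hand side to $Y_{k+1}-Z_{k+1}$ and does not increase the norm. Summation yields $\|Y_j-Z_j\|\le C\chi_j$. Together with (21) this proves (16), and hence $e_j\le C(\mu+\tau_j)$.

(c) *Quasi-optimality.* Truncations in the other modes do not increase the singular values of the $i$th matricization.

If no rank ever increases, the proof of Lemma 7 with $\psi_k=\beta_{r_i^n}\circ\mathrm{Mat}_i$ therefore applies to (18). It bounds the root sum of squares of the parts discarded in mode $i$ up to step $j$ by

$$C\Big(\beta_{r_i^n}(\mathrm{Mat}_iY_0)+\mu+h\sum_{k<j}e_k\Big).$$

By (18), $\beta_{r_i^n}(\mathrm{Mat}_iY_0)\le C(\mu+\beta_{r_i^n}(\mathrm{Mat}_iA_n))$. The result follows from (16) and Gronwall's inequality.

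If $r_i^{k+1}>r_i^k$ for some $i$ and $k$, then $\vartheta/d<\beta_{r_i^k}(\mathrm{Mat}_i\widehat Y_{k+1})\le Ch(\mu+e_k)$ by (18). As in Section 3.5(e), this gives $e_n\le C\mu$. ∎

## 5 Examples showing sharpness

In the following examples $0<\vartheta<1$, and $E_{ij}$ denotes a matrix unit.

### 5.1 The tolerance

Let $F=0$ and $A_0=Y_0=\operatorname{diag}(1,\vartheta,\dots,\vartheta,0,\dots,0)$, of rank $r_0$ and size $2r_0$. Each step discards exactly one entry $\vartheta$ until none is left. For every stepsize,

$$e_n=\sqrt{\min(n,r_0-1)}\,\vartheta.$$

So the factor in (6) cannot be improved.

For $F=0$ and any $A_0$ with truncation $Y_0$, the integrator removes within $r_0$ steps exactly the singular values that do not exceed $\vartheta$. The error is then $s_\vartheta(A_0)$, which matches (8) up to the constants.

### 5.2 The normal component

Let $F=\varepsilon E_{22}$ and $A_0=Y_0=E_{11}$. The bases never change, so $\tau_n=0$ and $e_n=\varepsilon t_n$, however small $\vartheta$ and $h$ are. The term $\varepsilon$ therefore cannot be omitted from (5) or (8), and convergence as $\vartheta,h\to0$ fails for general Lipschitz continuous $F$. This obstruction is known; see [1, 9].

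### 5.3 The stepsize

For $2\times2$ matrices and $T=1$, let $A_0=Y_0=E_{11}$, $\omega=2\pi/h$ and

$$F(t,Y)=\cos(\omega t)\,YE_{12}+\sin(\omega t)\,y_{12}\,E_{21}Y,$$

where $y_{12}$ is the $(1,2)$ entry of $Y$. We multiply $F$ by a smooth scalar cut-off that equals 1 for $\|Y\|\le3$. Then $L$ and $B$ are independent of $h$, and (3) holds with $\varepsilon=\Lambda=0$.

The exact solution is $A=(1,x)^\top(1,y)$ with $y=\sin(\omega t)/\omega$ and $\dot x=y\sin(\omega t)$. In the integrator, $\mathsf K$ is constant, $\mathsf L$ returns to its initial value after each step, and $\widehat S$ is constant. Hence $Y_n=E_{11}$ and $\tau_n=0$, while

$$e_n=x(t_n)=\frac{h\,t_n}{4\pi}.$$

Under the assumptions of Theorem 1, the first power of $h$ is therefore optimal too.
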